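\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{defin}{Definition}[section]
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[defin]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\io{\int_\Omega}
\def\sob{W^{1,p}_{0}(\Omega)}
\def\sobl{W^{1,p}_{loc}(\Omega)}
\def\sobb{W^{1,p}_{0}(\Omega)\cap L^\infty(\Omega)}
\def\eps{\varepsilon}

\begin{document}

\title[Singular elliptic equations with measure data]{A short proof of existence and uniqueness for singular nonlinear elliptic equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorems of De Cave, Durastanti and Oliva for Dirichlet problems modelled on
$$\begin{cases}
-\Delta_p u=H(u)\mu&\text{in }\Omega,\\
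u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}$$
where $1<p<N$, $\mu$ is a finite nonnegative measure, and $H$ is continuous, not necessarily monotone, and may blow up at zero. The proof uses a single sequence of finite energy solutions. A logarithmic estimate replaces barriers and the strong maximum principle, and a one-sided inequality given by Fatou's lemma replaces the strong convergence of truncations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The prototype of the problems considered in this note is
\begin{equation}\label{model}
\begin{cases}
-\Delta u=\mu\,u^{-\gamma}&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
with $\Omega\subset\RR^N$ bounded and open, $\mu\ge0$ and $\gamma>0$. For smooth data its theory goes back to \cite{s,crt,lm}. Boccardo and Orsina \cite{bo} solved \eqref{model} for integrable data by approximation, and existence for measure data was obtained in \cite{do,po}.

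\medskip
We are concerned with the equation
\begin{equation}\label{model2}
-\operatorname{div}a(x,\nabla u)=H(u)\mu,
\end{equation}
where $a$ is a Leray--Lions field with $p$-growth, $\mu$ is a finite nonnegative measure and $H(s)\le Cs^{-\gamma}$ near zero. Renormalized solutions for general measures were constructed in \cite{dmop} when $H\equiv1$, and in \cite{mupo} when $p=2$ and $H$ is bounded. The general result is due to De Cave, Durastanti and Oliva \cite[Theorems 3.4 and 3.5]{ddo}. They prove that \eqref{model2} has a positive distributional solution for every $\gamma$, and a renormalized one if $\gamma\le1$. The latter is unique if $H$ is non-increasing and $\mu$ does not charge sets of zero $p$-capacity. For later treatments of diffuse data see \cite{hara1} and the survey \cite{op}. When $H\equiv1$, uniqueness for arbitrary measures has recently been obtained for narrower classes of operators \cite{dkm,hara2}.

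\medskip
The proof in \cite{ddo} first solves the problem for bounded $H$, and then reaches singular $H$ by a second approximation with two parameters. Both stages rest on the strong convergence of truncations, whose proof is a delicate analysis near the concentrated part $\mu_c$ of $\mu$. The singularity is controlled by a barrier, a comparison between renormalized solutions and the strong maximum principle.

We prove both theorems without any of these steps. Three observations make this possible.
\begin{enumerate}
\item The notion of solution involves $\mu_c$ only through the fixed measure $\lambda=H(\infty)\mu_c$. We therefore mollify $\lambda$, and never multiply an approximation of $\mu_c$ by $H(u_n)$. One sequence $u_n\in\sob$ serves for all $\gamma\ge0$.
\item The test function $\varphi^p(u_n+\frac1n)^{1-p}$ gives at once the compactness of $u_n$, the positivity of its limit $u$ and the equi-integrability of the singular term. The distributional equation follows.
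\item For a test function $w\ge0$, Fatou's lemma gives the renormalized equation as an inequality. The opposite inequality follows from the same one: we apply it to $(\zeta-w)^+$ and subtract the result from the distributional equation for $\zeta$, where $\zeta$ is a smooth approximation of $w$ with small integral against $\lambda$.
\end{enumerate}
Besides standard facts on Sobolev spaces and capacity, we only quote the surjectivity of coercive pseudomonotone operators. No existence, stability or uniqueness theorem for measure data is used, nor is the decomposition of diffuse measures of \cite{bgo}. We do not recover the convergence properties of the particular schemes of \cite{ddo}, which are not part of the two theorems.

\medskip
The ingredients have precedents. When $H\equiv1$ it is known that the strong convergence of truncations can be bypassed; see \cite{mal} and \cite[Proposition 7.1]{dkm}. The closest result to (3) is the theorem of Kilpel\"ainen, Kuusi and Tuhola-Kujanp\"a\"a \cite{kkt} that superharmonic functions are locally renormalized solutions. Lemmas \ref{super} and \ref{identity} are an elementary version of that principle, valid up to the boundary. The logarithmic estimate is classical for supersolutions \cite[Chapter 3]{hkm}, and it is used to obtain the positivity of a limit in \cite[Lemma 9]{hara2}. The idea of controlling the singular term near $\{u=0\}$ by a test function, rather than by a lower bound, comes from \cite{gmm}. The almost everywhere convergence of the gradients is proved by the method of \cite{bm}, and uniqueness by the usual cut-off argument (compare \cite{dmop,mupo}). Our contribution is to combine these ideas into a short and complete proof.

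\medskip
Section \ref{sec:not} fixes the notation and proves three elementary lemmas. Section \ref{sec:set} states the theorems. In Section \ref{sec:app} we construct the approximate solutions and their limit, and in Section \ref{sec:proof} we prove the theorems. Section \ref{sec:deg} discusses what happens when $H$ or $\mu$ degenerates.

\section{Notation and preliminaries}\label{sec:not}

Throughout, $\Omega\subset\RR^N$ is bounded and open and $1<p<N$. Integrals without a differential, and the abbreviation a.e., refer to Lebesgue measure. Constants $C$ do not depend on the index $n$. For $k,t>0$ we put
$$T_k(s)=\max(-k,\min(s,k)),\qquad G_k(s)=s-T_k(s),$$
$$\theta_t(s)=\min\big(1,(2-|s|/t)^+\big).$$
On $[0,\infty)$ the function $\theta_t$ equals $1$ up to $t$, has slope $-1/t$ on $(t,2t)$, and vanishes afterwards. We often use that a sequence which converges a.e. and is bounded in $W^{1,p}$, or in $L^q$ with $1<q<\infty$, converges weakly in that space to the same limit.

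Capacity means $p$-capacity relative to $\Omega$, and q.e. means outside a set of zero capacity. We need the following facts \cite[Chapters 2 and 4]{hkm}.
\begin{itemize}
\item[(C1)] Each function in $\sobl$ has a real-valued quasi continuous Borel representative, unique q.e., which we always use. An inequality between such functions that holds a.e. also holds q.e.
\item[(C2)] A sequence converging strongly in $\sob$ has a subsequence converging q.e.
\item[(C3)] If $K\subset\Omega$ is compact with zero capacity, there are functions $\Psi\in C_c^\infty(\Omega)$ of arbitrarily small $\sob$ norm with $0\le\Psi\le1$ and $\Psi=1$ on $K$.
\end{itemize}
If $u\ge0$ is finite a.e. and $T_k(u)\in\sobl$ for all $k$, then $\nabla u$ is defined by $\nabla T_k(u)=\chi_{\{u<k\}}\nabla u$, and $u$ is defined q.e. as $\sup_kT_k(u)$. Gradients vanish a.e. on level sets.

A finite nonnegative Radon measure on $\Omega$ splits uniquely as $\mu=\mu_d+\mu_c$, where $\mu_d\ge0$ is \emph{diffuse}, that is, it vanishes on sets of zero capacity, and $\mu_c\ge0$ is concentrated on a set of zero capacity \cite{fuku}. We need one lemma for each part. The first is a form of a known approximation result (see \cite{dm}), which we prove directly.

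\begin{lemma}\label{diffuse}
There are Borel functions $\rho_n:\Omega\to[0,1]$, converging to $1$ $\mu_d$-a.e., with the following properties for each fixed $n$:
\begin{itemize}
\item[i)] $\sob$ is mapped continuously into $L^1(\Omega,\rho_n\mu_d)$;
\item[ii)] if $v_j\to v$ weakly in $\sob$, then $v_j\to v$ in $L^1(\Omega,\rho_n\mu_d)$.
\end{itemize}
Moreover, if $v_j\to v$ weakly in $\sobl$, then a subsequence converges to $v$ $\mu_d$-a.e.
\end{lemma}

\begin{proof}
The functional
$$J_n(v)=\frac np\io|\nabla v|^p+\frac12\io(1-v)^2\,d\mu_d$$
is convex and coercive on $\sob$, and lower semicontinuous by (C2) and Fatou's lemma. It has a minimizer $g_n$, and by truncation we may take $0\le g_n\le1$. Since $J_n(g_n)\le J_n(0)=\mu_d(\Omega)/2$, we have $g_n\to0$ in $\sob$. Put $\rho_n=1-g_n$. The Euler--Lagrange equation is
$$\io v\rho_n\,d\mu_d=n\io|\nabla g_n|^{p-2}\nabla g_n\cdot\nabla v\qquad\forall v\in\sobb.$$
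Applying it to $T_k(|v|)$ and letting $k\to\infty$ gives i). By (C2), after passing to a subsequence and relabelling, $\rho_n\to1$ $\mu_d$-a.e.

In ii), $|v_j-v|$ is bounded in $\sob$ and tends to zero in $L^p(\Omega)$. Hence it tends to zero weakly in $\sob$, and $\io|v_j-v|\rho_n\,d\mu_d\to0$ by i).

For the last assertion, apply ii) to $\varphi v_j$ with $\varphi\in C^1_c(\Omega)$. A subsequence of $v_j$ converges $\mu_d$-a.e. on $\{\varphi\rho_n\ne0\}$. Countably many such sets cover $\mu_d$-almost all of $\Omega$, so a diagonal argument concludes.
\end{proof}

\begin{lemma}\label{concentrated}
Let $\lambda\ge0$ be a finite measure concentrated on a set $E$ of zero capacity, and let $0\le w\in\sob$. There are $0\le\zeta_j\in C^1_c(\Omega)$ such that $\zeta_j\to w$ in $\sob$ and $\io\zeta_j\,d\lambda\to0$.
\end{lemma}

\begin{proof}
By density we may assume $0\le w\in C^1_c(\Omega)$. Choose compact sets $K_j\subset E$ with $\lambda(\Omega\setminus K_j)\to0$, and corresponding functions $\Psi_j$ as in (C3) with $\Psi_j\to0$ in $\sob$. Take $\zeta_j=(1-\Psi_j)w$.
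\end{proof}

The last lemma, with its proof, is from \cite[Lemmas 4.1 and 4.2]{b6}.

\begin{lemma}\label{marc}
Let $0\le v_n\in\sob$ satisfy $\io|\nabla T_k(v_n)|^p\le Mk$ for all $k>0$ and all $n$. Then $v_n^{p-1}$ is bounded in $L^q(\Omega)$ for $q<\frac N{N-p}$, and $|\nabla v_n|^{p-1}$ is bounded in $L^q(\Omega)$ for $q<\frac N{N-1}$.
\end{lemma}

\begin{proof}
The Sobolev inequality for $T_k(v_n)$ gives $|\{v_n\ge k\}|\le Ck^{-\frac{N(p-1)}{N-p}}$. With $k=t^{\frac{N-p}{N-1}}$ we deduce
$$|\{|\nabla v_n|>t\}|\le|\{v_n\ge k\}|+Mkt^{-p}\le Ct^{-\frac{N(p-1)}{N-1}}.$$
Since $|\Omega|<\infty$, both claims follow by integrating the distribution functions.
\end{proof}

\section{Assumptions and main results}\label{sec:set}

The problem is
\begin{equation}\label{pb}
\begin{cases}
-\operatorname{div}a(x,\nabla u)=H(u)\mu&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
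The Carath\'eodory field $a:\Omega\times\RR^N\to\RR^N$ satisfies, for some $\alpha,\beta>0$, a.e. $x$ and all $\xi\ne\xi'$,
\begin{equation}\label{ha}
\begin{gathered}
a(x,\xi)\cdot\xi\ge\alpha|\xi|^p,\qquad|a(x,\xi)|\le\beta|\xi|^{p-1},\\
(a(x,\xi)-a(x,\xi'))\cdot(\xi-\xi')>0.
\end{gathered}
\end{equation}
The function $H:(0,\infty)\to[0,\infty)$ is continuous and, for some $\gamma\ge0$ and $C,s_0>0$,
\begin{equation}\label{hH}
H(\infty):=\lim_{s\to\infty}H(s)<\infty,\qquad H(s)\le Cs^{-\gamma}\quad\text{for }s<s_0.
\end{equation}
The datum $\mu=\mu_d+\mu_c$ is a finite nonnegative Radon measure. We write
$$\lambda=H(\infty)\mu_c,\qquad\tau=\max(1,\gamma).$$
As we look for positive solutions, we assume that
\begin{gather}
\lim_{s\to0^+}s^{1-p}H(s)=+\infty,\label{hpos}\\
(\mu_d+\lambda)(U)>0\quad\text{for each connected component $U$ of $\Omega$.}\label{hmu}
\end{gather}
These two conditions are weaker than those used in \cite{ddo}; see Remark \ref{compare}.

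The notions of solution are those of \cite{ddo}. Positivity is only required a.e., and we set $H(0)=\liminf_{s\to0^+}H(s)$. This convention plays no role for the solutions we construct, which are positive q.e.

\begin{defin}
A positive, a.e. finite function $u$ is a \emph{renormalized solution} of \eqref{pb} if $T_k(u)\in\sob$ for all $k>0$ and the next two conditions hold. For every $S\in W^{1,\infty}(\RR)$ with compact support and every $\varphi\in\sobb$, we have $H(u)S(u)\varphi\in L^1(\Omega,\mu_d)$ and
\begin{equation}\label{ren1}
\io a(x,\nabla u)\cdot\big(S(u)\nabla\varphi+S'(u)\varphi\nabla u\big)=\io H(u)S(u)\varphi\,d\mu_d.
\end{equation}
For every bounded continuous function $\varphi$ on $\Omega$,
\begin{equation}\label{ren2}
\lim_{t\to\infty}\frac1t\int_{\{t<u<2t\}}\varphi\,a(x,\nabla u)\cdot\nabla u=\io\varphi\,d\lambda.
\end{equation}
\end{defin}

\begin{defin}
A positive measurable function $u$ is a \emph{distributional solution} of \eqref{pb} if $|\nabla u|^{p-1}\in L^1_{loc}(\Omega)$, $H(u)\in L^1_{loc}(\Omega,\mu_d)$,
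\begin{equation}\label{trace}
T_k(u)^{\frac{\tau-1+p}p}\in\sob\qquad\forall k>0,
\end{equation}
and
\begin{equation}\label{distr}
\io a(x,\nabla u)\cdot\nabla\varphi=\io H(u)\varphi\,d\mu_d+\io\varphi\,d\lambda\qquad\forall\varphi\in C^1_c(\Omega).
\end{equation}
\end{defin}

\begin{theorem}\label{thren}
Assume \eqref{ha}--\eqref{hmu} with $\gamma\le1$. Then \eqref{pb} has a renormalized solution $u$ such that
\begin{itemize}
\item[i)] $u^{p-1}\in L^q(\Omega)$ for $q<\frac N{N-p}$, and $|\nabla u|^{p-1}\in L^q(\Omega)$ for $q<\frac N{N-1}$;
\item[ii)] if $p>2-\frac1N$, then $u\in W^{1,q}_0(\Omega)$ for $1\le q<\frac{N(p-1)}{N-1}$.
\end{itemize}
If $H$ is non-increasing and $\lambda=0$ (in particular, if $H$ is non-increasing and $\mu_c=0$), there is no other renormalized solution.
\end{theorem}

\begin{theorem}\label{thdis}
Assume \eqref{ha}--\eqref{hmu} with any $\gamma\ge0$. Then \eqref{pb} has a distributional solution $u$ with $u^{p-1}\in L^q(\Omega)$ for $q<\frac N{N-p}$ and $|\nabla u|^{p-1}\in L^q_{loc}(\Omega)$ for $q<\frac N{N-1}$.
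\end{theorem}

\begin{remark}\label{compare}
In \cite{ddo} the function $H$ is strictly positive, and this is meant up to $s=0$: see Section 7 there, and the non-increasing minorant of $H$ in the proof of Lemma 5.1. Thus $\liminf_{s\to0^+}H(s)>0$, which implies \eqref{hpos}. It is also assumed that $\mu_d\ne0$, and $\Omega$ is tacitly connected, since that lemma applies the strong maximum principle in $\Omega$. This implies \eqref{hmu}. Hence the two theorems above contain \cite[Theorems 3.4 and 3.5]{ddo}. Section \ref{sec:deg} shows that neither \eqref{hpos} nor \eqref{hmu} can be omitted.
\end{remark}

\section{The approximation scheme}\label{sec:app}

In this section $\gamma\ge0$ is arbitrary. Let $\rho_n$ be given by Lemma \ref{diffuse}. Extend $\lambda$ by zero, mollify it and restrict the result to $\Omega$. This gives functions $0\le\lambda_n\in L^\infty(\Omega)$ with
$$\io\lambda_n\le\lambda(\Omega),\qquad\io\lambda_n\varphi\to\io\varphi\,d\lambda\quad\forall\varphi\in C_c(\Omega).$$

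\begin{lemma}
For each $n$ there is $0\le u_n\in\sob$ such that, with
$$y_n=u_n+\tfrac1n,\qquad h_n=H(y_n)\rho_n,$$
we have
\begin{equation}\label{app}
\io a(x,\nabla u_n)\cdot\nabla\phi=\io h_n\phi\,d\mu_d+\io\lambda_n\phi\qquad\forall\phi\in\sob.
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$. The operator $Av=-\operatorname{div}a(x,\nabla v)$, from $\sob$ to its dual, is bounded, continuous, monotone and coercive. Let
$$\langle Bv,\phi\rangle=\io H\big(v^++\tfrac1n\big)\phi\,\rho_n\,d\mu_d.$$
Since $H$ is bounded and continuous on $[\frac1n,\infty)$, Lemma \ref{diffuse} and dominated convergence show that $B$ has bounded range in the dual, and that $\langle Bv_j,v_j-\phi\rangle\to\langle Bv,v-\phi\rangle$ whenever $v_j\to v$ weakly. Thus $A-B$ is bounded, pseudomonotone and coercive. Such an operator from a separable reflexive Banach space to its dual is onto \cite[Chapter 2, Theorem 2.7]{lions}. Let $u_n$ solve $(A-B)u_n=\lambda_n$. Testing with $u_n^-$ shows that $u_n\ge0$.
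\end{proof}

\begin{lemma}\label{estimates}
For every $\omega\subset\subset\Omega$,
\begin{equation}\label{log}
\int_\omega|\nabla\log y_n|^p+\int_\omega y_n^{1-p}h_n\,d\mu_d\le C_\omega.
\end{equation}
Moreover:
\begin{itemize}
\item[i)] for each $k>0$, $T_k(u_n)$ is bounded in $\sobl$ and $T_k(u_n)^{\frac{\tau-1+p}p}$ is bounded in $\sob$;
\item[ii)] $u_n^{p-1}$ is bounded in $L^q(\Omega)$ for $q<\frac N{N-p}$;
\item[iii)] for $q<\frac N{N-1}$, $|\nabla u_n|^{p-1}$ is bounded in $L^q_{loc}(\Omega)$, and in $L^q(\Omega)$ if $\gamma\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $0\le\varphi\in C^1_c(\Omega)$ equal to $1$ on $\omega$, and test \eqref{app} with $\varphi^py_n^{1-p}$. Dropping the term with $\lambda_n$, we get
$$\alpha(p-1)\io\varphi^p|\nabla\log y_n|^p+\io\varphi^py_n^{1-p}h_n\,d\mu_d\le p\beta\io\big(\varphi|\nabla\log y_n|\big)^{p-1}|\nabla\varphi|.$$
Young's inequality gives \eqref{log}.

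The first part of i) follows, because $|\nabla T_k(u_n)|\le(k+1)|\nabla\log y_n|$. For the second part, test with $T_k(u_n)^\tau$. By \eqref{hH} and $\tau\ge\gamma$, the function $T_k^\tau H$ is bounded on $(0,\infty)$. Since $u_n\le y_n$, we obtain the required bound
$$\alpha\tau\io T_k(u_n)^{\tau-1}|\nabla T_k(u_n)|^p\le\mu_d(\Omega)\sup_{s>0}T_k(s)^\tau H(s)+k^\tau\lambda(\Omega).$$

Finally, the test function $T_k(G_1(u_n))$ vanishes where $u_n\le1$ and gives
$$\alpha\io|\nabla T_k(G_1(u_n))|^p\le k\Big(\mu_d(\Omega)\sup_{s\ge1}H(s)+\lambda(\Omega)\Big).$$
So Lemma \ref{marc} applies to $G_1(u_n)$. As $u_n=T_1(u_n)+G_1(u_n)$ and $\frac N{N-1}<\frac p{p-1}$, claims ii) and iii) follow from that lemma and i). Note that $\tau=1$ if $\gamma\le1$.
\end{proof}

\begin{lemma}\label{limit}
Along a subsequence, $u_n$ converges a.e. and $\mu_d$-a.e. to a function $u$ with $\log u\in\sobl$. In particular $0<u<\infty$ q.e., and $T_k(u)\in\sobl$ for all $k$. Furthermore $h_n\to H(u)$ $\mu_d$-a.e. and in $L^1_{loc}(\Omega,\mu_d)$.
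\end{lemma}

\begin{proof}
On each component $U$ of $\Omega$, let $c_n$ be the mean of $\log y_n$ over a fixed ball compactly contained in $U$. By \eqref{log} and the Poincar\'e inequality, $\log y_n-c_n$ is bounded in $\sobl$. By Rellich's theorem and Lemma \ref{diffuse}, a subsequence converges to some $z\in\sobl$ weakly, a.e. and $\mu_d$-a.e. We may also assume that $c_n\to c\in[-\infty,+\infty]$ on each component. Then $y_n$ and $u_n$ converge to $u=e^{z+c}$ a.e. and $\mu_d$-a.e. We must show that $c$ is finite.

The value $+\infty$ is excluded by Lemma \ref{estimates} ii). Suppose that $c=-\infty$ on a component $U$, so that $y_n\to0$ there. By \eqref{hpos}, $y_n^{1-p}h_n\to\infty$ $\mu_d$-a.e. in $U$, so \eqref{log} and Fatou's lemma force $\mu_d(U)=0$. By \eqref{log} again, $\nabla u_n=y_n\nabla\log y_n$ tends to zero locally in measure in $U$. Hence $a(x,\nabla u_n)\to0$ in $L^1_{loc}(U)^N$ by Lemma \ref{estimates} iii). Testing \eqref{app} with $0\le\phi\in C^1_c(U)$ then gives $\lambda(U)=0$, in contradiction with \eqref{hmu}.

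Since $0<u<\infty$ q.e., $h_n\to H(u)$ $\mu_d$-a.e. Let $E\subset\omega\subset\subset\Omega$ be a Borel set and let $\delta>0$. Splitting $E$ according to whether $y_n<\delta$, and using \eqref{log}, we find
$$\int_Eh_n\,d\mu_d\le C_\omega\,\delta^{p-1}+\mu_d(E)\sup_{s\ge\delta}H(s).$$
Thus $h_n$ is equi-integrable on $\omega$ with respect to $\mu_d$, and Vitali's theorem applies.
\end{proof}

\begin{lemma}\label{grad}
Along a further subsequence, $\nabla u_n\to\nabla u$ a.e., and $a(x,\nabla u_n)\to a(x,\nabla u)$ in $L^1_{loc}(\Omega)^N$.
\end{lemma}

\begin{proof}
Fix $k,\eps>0$ and $0\le\varphi\in C^1_c(\Omega)$, and let $w_n=T_\eps(u_n-T_k(u))$. With the test function $\varphi(\eps-w_n)\ge0$, the right-hand side of \eqref{app} is nonnegative. By Lemma \ref{estimates} iii) this gives
$$\io\varphi\,a(x,\nabla u_n)\cdot\nabla w_n\le2\eps\io|a(x,\nabla u_n)||\nabla\varphi|\le C_\varphi\,\eps.$$
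The sequence $w_n=T_\eps(T_{k+\eps}(u_n)-T_k(u))$ converges weakly in $\sobl$ to $T_\eps(G_k(u))$. The gradient of this limit vanishes on $\{u\le k\}$, while $a(x,\nabla T_k(u))$ vanishes on $\{u>k\}$. Therefore
$$\limsup_{n\to\infty}\io\varphi\,\big(a(x,\nabla u_n)-a(x,\nabla T_k(u))\big)\cdot\nabla w_n\le C_\varphi\,\eps.$$
The integrand is nonnegative. On $\{u<k,\ |u_n-u|<\eps\}$ it equals $\varphi D_n$, where
$$D_n=\big(a(x,\nabla u_n)-a(x,\nabla u)\big)\cdot(\nabla u_n-\nabla u).$$
Since $u_n\to u$ in measure, for each $\eta>0$ we get
$$\limsup_{n\to\infty}|\{\varphi D_n>\eta\}|\le|\{u\ge k\}|+C_\varphi\,\eps/\eta.$$
Letting $\eps\to0$ and $k\to\infty$, we see that $D_n\to0$ locally in measure, hence a.e. along a subsequence.

If $\xi=\nabla u(x)$ and $|\nabla u_n(x)-\xi|\ge r>0$, monotonicity along the segment from $\xi$ to $\nabla u_n(x)$ gives
$$D_n(x)\ge\min_{|e|=r}\big(a(x,\xi+e)-a(x,\xi)\big)\cdot e>0.$$
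So $\nabla u_n\to\nabla u$ a.e. The last claim follows from Lemma \ref{estimates} iii) and Vitali's theorem.
\end{proof}

\section{Proofs of existence and uniqueness}\label{sec:proof}

Let $u$ be the limit constructed above. We begin with the distributional equation, from which the renormalized one will be deduced.

\begin{proof}[Proof of Theorem \ref{thdis}]
By Lemma \ref{limit}, $u$ is positive and $H(u)\in L^1_{loc}(\Omega,\mu_d)$. Lemmas \ref{limit} and \ref{grad} allow us to pass to the limit in \eqref{app} for $\phi\in C^1_c(\Omega)$, which gives \eqref{distr}. Lemma \ref{estimates} i) gives \eqref{trace}. The summability of $u$ and $\nabla u$ follows from parts ii) and iii) of that lemma and Fatou's lemma.
\end{proof}

For the rest of this section $\gamma\le1$. Thus $T_k(u_n)$ is bounded in $\sob$ and $T_k(u)\in\sob$ for each $k$.

\begin{lemma}\label{super}
If $0\le w\in\sobb$ and $a(x,\nabla u)\cdot\nabla w\in L^1(\Omega)$, then
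\begin{equation}\label{ineq}
\io a(x,\nabla u)\cdot\nabla w\ge\io H(u)w\,d\mu_d.
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{app} with $\theta_t(u_n)w$. Since $\theta_t'\le0$ on $[0,\infty)$ and $\lambda_n\ge0$,
$$\io\theta_t(u_n)\,a(x,\nabla u_n)\cdot\nabla w\ge\io h_n\theta_t(u_n)w\,d\mu_d.$$
The fields $\theta_t(u_n)a(x,\nabla u_n)$ are bounded in $L^{p/(p-1)}(\Omega)^N$ and converge a.e., hence weakly. Using Fatou's lemma on the right, we obtain
$$\io\theta_t(u)\,a(x,\nabla u)\cdot\nabla w\ge\io H(u)\theta_t(u)w\,d\mu_d.$$
As $t\to\infty$, $\theta_t(u)$ increases to $1$ q.e. We conclude by dominated convergence on the left and monotone convergence on the right.
\end{proof}

\begin{lemma}\label{identity}
If $w\in\sobb$ vanishes a.e. on $\{u>k\}$ for some $k$, then $H(u)w\in L^1(\Omega,\mu_d)$ and
\begin{equation}\label{eq}
\io a(x,\nabla u)\cdot\nabla w=\io H(u)w\,d\mu_d.
\end{equation}
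\end{lemma}

\begin{proof}
Treating $w^+$ and $w^-$ separately, we may assume $w\ge0$. The function $a(x,\nabla u)\cdot\nabla w=a(x,\nabla T_k(u))\cdot\nabla w$ is integrable. So Lemma \ref{super} gives $H(u)w\in L^1(\Omega,\mu_d)$ and the inequality $\ge$ in \eqref{eq}.

For the opposite inequality, take $\zeta_j$ from Lemma \ref{concentrated} and put $w_j=\min(\zeta_j,w)$. Then $w_j$ vanishes a.e. on $\{u>k\}$, and $w_j\to w$ weakly in $\sob$. Lemma \ref{super} applies to $\zeta_j-w_j\ge0$. Subtracting \eqref{ineq} for this function from \eqref{distr} for $\zeta_j$, we get
\begin{align*}
\io a(x,\nabla T_k(u))\cdot\nabla w_j&\le\io H(u)w_j\,d\mu_d+\io\zeta_j\,d\lambda\\
&\le\io H(u)w\,d\mu_d+\io\zeta_j\,d\lambda.
\end{align*}
Letting $j\to\infty$ gives the inequality $\le$ in \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thren}]
\emph{Existence.} Properties i) and ii) follow from Lemma \ref{estimates}, by Fatou's lemma and by weak compactness in $W^{1,q}_0(\Omega)$ for $q>1$. Equation \eqref{ren1} is \eqref{eq} with $w=S(u)\varphi$. To prove \eqref{ren2}, set
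$$e_t=\frac1t\,\chi_{\{t<u<2t\}}\,a(x,\nabla u)\cdot\nabla u\ge0.$$
For $\varphi\in C^1_c(\Omega)$, equation \eqref{ren1} with $S=\theta_t$, dominated convergence and \eqref{distr} give
\begin{equation}\label{vague}
\io e_t\varphi=\io\theta_t(u)\,a(x,\nabla u)\cdot\nabla\varphi-\io H(u)\theta_t(u)\varphi\,d\mu_d\longrightarrow\io\varphi\,d\lambda
\end{equation}
as $t\to\infty$. Next, for $t\ge1$ we test \eqref{app} with $1-\theta_t(u_n)$:
$$\frac1t\int_{\{t<u_n<2t\}}a(x,\nabla u_n)\cdot\nabla u_n\le\sup_{s\ge1}H(s)\io(1-\theta_t(u_n))\,d\mu_d+\lambda(\Omega).$$
Let $n\to\infty$, with Fatou's lemma on the left and dominated convergence on the right, and then let $t\to\infty$. We obtain
\begin{equation}\label{mass}
\limsup_{t\to\infty}\io e_t\le\lambda(\Omega).
\end{equation}
By \eqref{mass} and uniform approximation, $\io e_t\varphi\to\io\varphi\,d\lambda$ for all $\varphi\in C_c(\Omega)$. If $\varphi$ is only bounded and continuous, write $\varphi=\psi\varphi+(1-\psi)\varphi$ with $\psi\in C_c(\Omega)$ and $0\le\psi\le1$. By \eqref{mass}, $\limsup_{t\to\infty}\io(1-\psi)e_t\le\io(1-\psi)\,d\lambda$. Hence
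$$\limsup_{t\to\infty}\Big|\io e_t\varphi-\io\varphi\,d\lambda\Big|\le2\|\varphi\|_{\infty}\io(1-\psi)\,d\lambda.$$
Letting $\psi$ increase to $1$ proves \eqref{ren2}.

\medskip
\emph{Uniqueness.} Let $H$ be non-increasing and $\lambda=0$, and let $u$ and $v$ now be any two renormalized solutions. By \eqref{ren2} with $\varphi=1$, and then by summing over dyadic intervals,
\begin{equation}\label{small}
\int_{\{t<u<2t\}}|\nabla u|^p=o(t),\qquad\io|\nabla T_{2t}(u)|^p=O(t)\qquad\text{as }t\to\infty.
\end{equation}
The same holds for $v$. The function
$$w_t=\theta_t(u)\,T_1\big((u-v)^+\big)=\theta_t(u)\,T_1\big((T_{2t}(u)-T_{2t}(v))^+\big)$$
belongs to $\sobb$ and vanishes unless $v<u<2t$. Its gradient is
\begin{equation}\label{gradw}
\nabla w_t=\theta_t(u)\chi_{\{0<u-v<1\}}(\nabla u-\nabla v)-\frac1t\chi_{\{t<u<2t\}}T_1\big((u-v)^+\big)\nabla u.
\end{equation}
Use \eqref{ren1} for both solutions with $S=\theta_{2t}$ and $\varphi=w_t$, and subtract:
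$$\io\big(a(x,\nabla u)-a(x,\nabla v)\big)\cdot\nabla w_t=\io\big(H(u)-H(v)\big)w_t\,d\mu_d\le0.$$
By \eqref{gradw} and H\"older's inequality,
\begin{multline*}
\int_{\{0<u-v<1\}}\theta_t(u)\big(a(x,\nabla u)-a(x,\nabla v)\big)\cdot(\nabla u-\nabla v)\\
\le\frac\beta t\Big(\|\nabla T_{2t}(u)\|_{p}^{p-1}+\|\nabla T_{2t}(v)\|_{p}^{p-1}\Big)\Big(\int_{\{t<u<2t\}}|\nabla u|^p\Big)^{1/p}.
\end{multline*}
The right-hand side tends to zero by \eqref{small}. Monotone convergence and \eqref{ha} give $\nabla u=\nabla v$ a.e. on $\{0<u-v<1\}$. So the first term in \eqref{gradw} vanishes, and \eqref{small} shows that $w_t\to0$ in $\sob$. Since $w_t\to T_1((u-v)^+)$ a.e., we conclude that $u\le v$. By symmetry, $u=v$.
\end{proof}

\section{Some remarks on degenerate data}\label{sec:deg}

The proofs never use that $H$ is positive away from the origin. This also yields the bounded solutions of \cite[Theorems 7.1 and 7.2]{ddo}.

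\begin{theorem}
Assume \eqref{ha}--\eqref{hmu}, $\mu_c=0$, and $H(s_1)=0$ for some $s_1>0$. Then \eqref{pb} has a distributional solution $u\in\sobl$ with $u\le s_1$. If $\gamma\le1$, this $u$ belongs to $\sob$ and is a renormalized solution.
\end{theorem}

\begin{proof}
Carry out the construction with the continuous function $H^*=H\chi_{(0,s_1]}$ in place of $H$. Testing \eqref{app} with $G_{s_1}(u_n)$ gives $u_n\le s_1$. Hence $u=T_{s_1}(u)$ has the stated regularity, and $H^*(u)=H(u)$ q.e.
\end{proof}

On the other hand, positive solutions may fail to exist if $\mu$ vanishes on a component of $\Omega$, or if $H$ vanishes at the origin. Let $u$ be a renormalized solution and let $U$ be a component of $\Omega$. Take $S=\theta_t$ and $\varphi=\chi_UT_1(u)$ in \eqref{ren1}, and let $t\to\infty$ using \eqref{ren2} with $\varphi=\chi_U$. This gives
$$\alpha\int_U|\nabla T_1(u)|^p\le\int_UH(u)T_1(u)\,d\mu_d+\lambda(U).$$
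If $(\mu_d+\lambda)(U)=0$, it follows that $u=0$ in $U$. Thus \eqref{hmu} is necessary in Theorem \ref{thren}. If instead $H(s)=T_1(s)^{p-1}$ and $\mu$ is $\eps$ times Lebesgue measure, the right-hand side equals $\eps\int_UT_1(u)^p$. For small $\eps$ the Poincar\'e inequality again forces $u=0$. Thus \eqref{hpos} cannot be replaced by the positivity of $H$ on $(0,\infty)$, even if $s^{1-p}H(s)$ has a positive limit at zero.

\begin{thebibliography}{99}

\bibitem{b6} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre, J. L. V\'azquez, \emph{An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 22 (1995), 241--273.

\bibitem{bgo} L. Boccardo, T. Gallou\"et, L. Orsina, \emph{Existence and uniqueness of entropy solutions for nonlinear elliptic equations with measure data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 539--551.

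\bibitem{bm} L. Boccardo, F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.

\bibitem{bo} L. Boccardo, L. Orsina, \emph{Semilinear elliptic equations with singular nonlinearities}, Calc. Var. Partial Differential Equations 37 (2010), 363--380.

\bibitem{crt} M. G. Crandall, P. H. Rabinowitz, L. Tartar, \emph{On a Dirichlet problem with a singular nonlinearity}, Comm. Partial Differential Equations 2 (1977), 193--222.

\bibitem{dm} G. Dal Maso, \emph{On the integral representation of certain local functionals}, Ricerche Mat. 32 (1983), 85--113.

\bibitem{dmop} G. Dal Maso, F. Murat, L. Orsina, A. Prignet, \emph{Renormalized solutions of elliptic equations with general measure data}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999), 741--808.

\bibitem{ddo} L. M. De Cave, R. Durastanti, F. Oliva, \emph{Existence and uniqueness results for possibly singular nonlinear elliptic equations with measure data}, NoDEA Nonlinear Differential Equations Appl. 25 (2018). Numbering refers to arXiv:1709.06042.

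\bibitem{do} L. M. De Cave, F. Oliva, \emph{Elliptic equations with general singular lower order term and measure data}, Nonlinear Anal. 128 (2015), 391--411.

\bibitem{dkm} C. De Filippis, T. Kuusi, G. Mingione, \emph{SOLA are unique}, arXiv:2612.27173.

\bibitem{fuku} M. Fukushima, K. Sato, S. Taniguchi, \emph{On the closable parts of pre-Dirichlet forms and the fine supports of underlying measures}, Osaka J. Math. 28 (1991), 517--535.

\bibitem{gmm} D. Giachetti, P. J. Mart\'inez-Aparicio, F. Murat, \emph{A semilinear elliptic equation with a mild singularity at $u=0$: existence and homogenization}, J. Math. Pures Appl. 107 (2017), 41--77.

\bibitem{hara1} T. Hara, \emph{Trace inequalities of the Sobolev type and nonlinear Dirichlet problems}, arXiv:2102.09697.

\bibitem{hara2} T. Hara, \emph{Uniqueness of renormalized solutions to the $p$-Laplace equation with measure data}, arXiv:2612.27972.

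\bibitem{hkm} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem{kkt} T. Kilpel\"ainen, T. Kuusi, A. Tuhola-Kujanp\"a\"a, \emph{Superharmonic functions are locally renormalized solutions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 775--795.

\bibitem{lm} A. C. Lazer, P. J. McKenna, \emph{On a singular nonlinear elliptic boundary-value problem}, Proc. Amer. Math. Soc. 111 (1991), 721--730.

\bibitem{lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{mal} A. Malusa, \emph{A new proof of the stability of renormalized solutions to elliptic equations with measure data}, Asymptot. Anal. 43 (2005), 111--129.

\bibitem{mupo} F. Murat, A. Porretta, \emph{Stability properties, existence, and nonexistence of renormalized solutions for elliptic equations with measure data}, Comm. Partial Differential Equations 27 (2002), 2267--2310.

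\bibitem{op} F. Oliva, F. Petitta, \emph{Singular elliptic PDEs: an extensive overview}, arXiv:2409.00482.

\bibitem{po} L. Orsina, F. Petitta, \emph{A Lazer--McKenna type problem with measures}, arXiv:1506.03669.

\bibitem{s} C. A. Stuart, \emph{Existence and approximation of solutions of non-linear elliptic equations}, Math. Z. 147 (1976), 53--63.

\end{thebibliography}

\end{document}
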